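\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}

\newcounter{line}
\newcommand{\gk}{{\arabic{line})}\stepcounter{line}}
\newcommand{\mean}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\berndist}{\textsf{Bern}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}

\title{A linear Bernoulli factory for small means\\ by recursion on the coin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A linear Bernoulli factory turns flips of a coin with unknown probability $p$
of heads into one flip with probability $Cp$ of heads. Huber showed that when
$Cp$ is known to be small, this can be done with about $C$ flips on average.
His proof rests on a second factory, which runs gambler's ruin walks while a
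slack parameter shrinks toward zero. Here that factory is replaced by a short
recursion that changes the input coin and keeps the same promise at every
level. One algebraic identity gives its correctness, and one linear inequality
bounds its running time. Huber's theorem and its multivariate version follow,
with the constant $15.2$ lowered to $14$.
\end{abstract}

\noindent {\bf MSC Classes: } 65C50, 68Q17

\section{Introduction}

Bernoulli factories arose in the work of \citet{asmussengt1992} on exact
sampling for regenerative processes. That application calls for a coin whose
chance of heads is a known multiple of the unknown chance of heads of another
coin. Throughout, a \emph{$p$-coin} is a source of independent $\berndist(p)$
draws, with 1 read as heads and 0 as tails.

\begin{definition}
A \emph{Bernoulli factory} for $f:[0,p^*]\to[0,1]$ is an algorithm that has
access to a $p$-coin and to independent auxiliary randomness, but not to the
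value of $p$. For every $p\in[0,p^*]$ it must halt with probability 1 and
return a $\berndist(f(p))$ draw. Its \emph{running time} $T$ is the number of
times it flips the $p$-coin.
\end{definition}

\citet{keaneo1994} determined which functions have a factory.
\citet{nacup2005} gave a fast factory for $2p$ and built factories for
analytic functions from it. Both papers use Bernstein polynomials.

\citet{huber2016} found a different method for $f(p)=Cp$ under the promise
$Cp\le 1-\epsilon$, with $\mean[T]\le 9.5C\epsilon^{-1}$. It keeps a target of
the form $(Cp)^i$ and lets the exponent $i$ perform a random walk. Whenever $i$
gets large, the algorithm either stops or starts a new phase with a larger $C$
and a smaller $\epsilon$.

\citet{huber2017} then showed that about $C$ flips suffice when $Cp$ is small.
This is the theorem reproved here. For factories whose running time has an
exponential tail, \citet{mendo2019} proved the lower bound
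$\mean[T]\ge C(1-p)/(1-Cp)$, which agrees with it to first order. Huber's proof
has two parts. The first is a quick reduction to a linear problem whose mean is
at most $1/2$. The second, which is most of the work, solves that problem using
two gambler's ruin walks and a pair of mutually recursive routines.

The shortest earlier route that I know is to replace the second part by the
streamlined exponent walk of \citet{huber2019}, for which a leading constant of
$5.53$ in place of $9.5$ is reported. Its analysis still needs the hitting
probability and the duration of gambler's ruin, and a sum over phases with
changing parameters. \citet[Appendix~A]{paeslemen2026} also give a
self-contained factory based on a walk in phases. Their bound, $140C$ flips for
$Cp\le1/4$, is too large for the present purpose.

This paper keeps Huber's reduction and replaces the second part. The new
algorithm calls itself at most once, on a different coin that satisfies the
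same promise as the original. There is no exponent, threshold or slack
parameter to track, and no random walk to analyze. The results are as follows.

\begin{theorem}
\label{THM:main}
Let $C>0$ and $M<1/2$ be known, and suppose that $Cp\le M$. There is a
Bernoulli factory for $Cp$ with
\[
\mean[T]\;\le\;\frac{C(1+14Cp)}{1-2M+Cp}
\;\le\;\frac{C}{(1-2M)(1+Cp)}+Cp\cdot\frac{15.2\,C}{1-2M+Cp}.
\]
\end{theorem}

The right-hand side is the bound in Theorem~1 of \citet{huber2017}. Theorem~2
of that paper, which concerns several coins, improves in the same way.

\begin{theorem}
\label{THM:multi}
Let $C_1,\ldots,C_k>0$ and $M<1/2$ be known, and put $C=C_1+\cdots+C_k$. Given
a $p_i$-coin for each $i$, with $r=C_1p_1+\cdots+C_kp_k\le M$, a $\berndist(r)$
draw can be generated using on average at most $C(1+14r)/(1-2M+r)$ flips in
total.
\end{theorem}

Section~\ref{SEC:coins} builds three auxiliary coins. Section~\ref{SEC:half}
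gives the recursion and proves Theorem~\ref{THM:main}, and
Section~\ref{SEC:multi} deduces Theorem~\ref{THM:multi}. No result from the
papers above is used in the proofs.

\section{Three auxiliary coins}
\label{SEC:coins}

Every call to a subroutine uses fresh flips and fresh auxiliary randomness.
Flips are counted with two standard facts.

\begin{fact}[Wald's identity]
\label{FCT:wald}
Suppose an algorithm makes $N$ calls to a subroutine of expected cost
$c<\infty$, and decides whether to make each call before that call begins. Then
the expected total cost of the calls is $c\,\mean[N]$.
\end{fact}

Indeed, the cost of the $i$th call is independent of the event $\{N\ge i\}$, so
the expected total is $\sum_{i\ge1}c\,\prob(N\ge i)$.

\begin{fact}
\label{FCT:trials}
Suppose a trial returns 1 with probability $\alpha$, returns 0 with probability
$\beta$, and is otherwise repeated independently. If $\alpha+\beta>0$, then the
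result is $\berndist(\alpha/(\alpha+\beta))$, and the number of trials is
geometric with mean $1/(\alpha+\beta)$.
\end{fact}

Given $C>0$ and a $p$-coin, write
\begin{equation}
\label{EQN:uxz}
u=Cp,\qquad x=\frac{u}{1+u},\qquad z=\frac{u^2}{1+u^2}.
\end{equation}
The $x$-coin is the logistic factory of \citet{huber2017}, taken here in the
discrete form of \citet{huber2019}. The $z$-coin comes from the pairs that
agree in the procedure of \citet{vonneumann1951}. \citet{peres1992} used those
pairs, and recursion on derived coins, to extract fair bits.

\begin{lemma}
\label{LEM:coins}
For any $C>0$ and $p\in[0,1]$, one can flip
\begin{enumerate}
\item[(a)] an $x$-coin with $C/(1+u)$ flips of the $p$-coin on average;
\item[(b)] a $z$-coin with $2C(1+u)/(1+u^2)$ flips on average;
\item[(c)] a $px$-coin with $1+x$ flips on average.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Repeat the following trial. With probability $1/(1+C)$ return 0. Otherwise
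flip the $p$-coin, and return 1 if it is heads. Here $\alpha=u/(1+C)$ and
$\beta=1/(1+C)$, so the result is $\berndist(x)$. On average there are
$(1+C)/(1+u)$ trials, each costing $C/(1+C)$ flips.

(b) Flip the $x$-coin in pairs until the two flips of a pair agree, and return
their common value. Here $\alpha=u^2/(1+u)^2$ and $\beta=1/(1+u)^2$, so the
result is $\berndist(z)$. On average there are $(1+u)^2/(1+u^2)$ pairs, each
costing $2C/(1+u)$ flips.

(c) Flip the $p$-coin. Return 0 on tails, and a flip of the $x$-coin on heads.
The expected cost is $1+pC/(1+u)=1+x$.
\end{proof}

\section{The algorithm}
\label{SEC:half}

The main step is to flip a $(u/2)$-coin under the promise $u=Cp\le1$. By
\eqref{EQN:uxz}, this promise gives $x\le1/2$ and $z\le1/2$.

\subsection{Changing the coin}

Start from $u=x+ux$. The term $ux$ equals $(2C)(px)/2$, and
\begin{equation}
\label{EQN:promise}
(2C)(px)=2ux\le1.
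\end{equation}
So flipping a $ux$-coin is another instance of the same problem, with constant
$2C$ and with the $px$-coin as input.

Recursing on all of $ux$ would be too expensive, so the $z$-coin is used to
split it. Both $(1-z)ux$ and $(1-x)z$ equal $u^2/[(1+u)(1+u^2)]$, and therefore
\begin{equation}
\label{EQN:identity}
\frac u2=\frac12\bigl[x+(1-x)z\bigr]+\frac z2\cdot\frac{(2C)(px)}{2}.
\end{equation}
The bracket is the chance that an $x$-coin or a $z$-coin shows heads. (It is
also the mean of routine {\tt A} of \citet{huber2017} with $m=4$. The new step
is the treatment of the remaining term.) The algorithm is a direct reading of
\eqref{EQN:identity}, with all coins built as in Lemma~\ref{LEM:coins}.

\begin{center}
\setcounter{line}{1}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{{\tt Half} \quad {\em Input: } $C$ and a $p$-coin, with
  $Cp\le1$} \\
\midrule
\gk & Draw $B\leftarrow\berndist(1/2)$ \\
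\gk & If $B=1$ \\
\gk & \hspace*{1em} Flip the $x$-coin, and if it is heads return 1 \\
\gk & \hspace*{1em} Return a flip of the $z$-coin \\
\gk & Else \\
\gk & \hspace*{1em} Flip the $z$-coin, and if it is tails return 0 \\
\gk & \hspace*{1em} Return ${\tt Half}(2C,\ px\text{-coin})$ \\
\bottomrule
\end{tabular}
\end{center}

The call in line 7 treats the $px$-coin as its input coin, and each flip that
it requests is supplied by Lemma~\ref{LEM:coins}(c). By \eqref{EQN:promise},
this call satisfies the promise.

\subsection{Output and running time}

The first proof is a case of the local correctness principle of
\citet{huber2019}, which here is quick to check directly.

\begin{lemma}
\label{LEM:output}
If $Cp\le1$, then {\tt Half} halts with probability 1 and its output is
$\berndist(Cp/2)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{LEM:coins} and induction on the depth of recursion, every coin
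flipped at any fixed depth is produced in finite time with probability 1. Each
call reaches line 7 with probability $z/2\le1/4$, so the depth is also finite
with probability 1. Hence the algorithm halts.

Let $h(C,p)$ be the probability that the output is 1. From the pseudocode,
\[
h(C,p)=\frac12\bigl[x+(1-x)z\bigr]+\frac z2\,h(2C,px).
\]
Subtracting \eqref{EQN:identity} shows that the error $e(C,p)=h(C,p)-Cp/2$
satisfies $e(C,p)=(z/2)\,e(2C,px)$. Let $\delta\le1$ be the supremum of $|e|$
over all inputs that satisfy the promise. Then $\delta\le\delta/4$, so
$\delta=0$.
\end{proof}

\begin{lemma}
\label{LEM:time}
If $Cp\le1$, then {\tt Half} flips the $p$-coin at most $7C$ times on average.
\end{lemma}

\begin{proof}
Line 3 is run with probability $1/2$, and a $z$-coin is flipped in line 4 or 6
with probability $(1-x)/2+1/2=(2+u)/[2(1+u)]$. By Lemma~\ref{LEM:coins}, the
expected cost of lines 1--6 is
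\[
\frac{C}{2(1+u)}+\frac{C(2+u)}{1+u^2}
\le\frac{C/2}{1+u^2}+\frac{3C}{1+u^2}=\frac72\,C(1-z),
\]
where the inequality uses $u^2\le u\le1$.

Let $t_n(C,p)$ be the expected number of flips when the run is abandoned at the
start of its $n$th recursive call, and set $t_0=0$. Suppose that
$t_n(C,p)\le7C$ for all inputs that satisfy the promise. Line 7 is reached with
probability $z/2$, and each flip of the $px$-coin costs $1+x\le3/2$ flips on
average. So Fact~\ref{FCT:wald} gives
\begin{align*}
t_{n+1}(C,p)&\le\frac72\,C(1-z)+\frac z2\cdot\frac32\cdot t_n(2C,px)\\
&\le\frac72\,C(1-z)+\frac{21}{2}\,Cz=\Bigl(\frac72+7z\Bigr)C\le7C.
\end{align*}
By induction the bound holds for every $n$, and monotone convergence completes
the proof.
\end{proof}

\subsection{Small $Cp$}

What remains is the reduction from \citet{huber2017}, with {\tt Half} as its
last step. If $M=0$ the algorithm can simply return 0, so take $0<M<1/2$.

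\begin{center}
\setcounter{line}{1}
\begin{tabular}{rl}
\toprule
\multicolumn{2}{l}{{\tt Small\_Mean} \quad {\em Input: } $C$, $M$ and a
  $p$-coin, with $Cp\le M$} \\
\midrule
\gk & $a\leftarrow1-2M$ \\
\gk & Draw $Y$ using Lemma~\ref{LEM:coins}(a) with $C/a$ in place of $C$ \\
\gk & If $Y=0$ return 0 \\
\gk & Draw $B\leftarrow\berndist(a)$, and if $B=1$ return 1 \\
\gk & Return ${\tt Half}(C/M,\ p\text{-coin})$ \\
\bottomrule
\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem~\ref{THM:main}]
Let $r=Cp$. By Lemma~\ref{LEM:coins}(a), $\prob(Y=1)=r/(a+r)$, and line 2 costs
$C/(a+r)$ flips on average. Since $(C/M)p\le1$, Lemmas~\ref{LEM:output}
and~\ref{LEM:time} show that line 5 returns a $\berndist(r/(2M))$ draw at an
expected cost of at most $7C/M$. Given $Y=1$, that line is reached with
probability $2M$. Hence the output is 1 with probability
\[
\frac{r}{a+r}\Bigl[a+2M\cdot\frac{r}{2M}\Bigr]=r,
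\]
and
\[
\mean[T]\le\frac{C}{a+r}+\frac{r}{a+r}\cdot2M\cdot\frac{7C}{M}
=\frac{C(1+14r)}{a+r}.
\]
The second inequality of the theorem follows from $a(1+r)\le a+r$ and
$14\le15.2$.
\end{proof}

Two limits of the method should be noted. First, it does not recover the
separate bound of order $C\epsilon^{-1}$ in \citet{huber2017} for means close
to 1, which Theorem~\ref{THM:main} no longer needs. Second, like Huber's
theorem, it controls only the mean of $T$. When {\tt Half} is run with $Cp=1$
exactly, it reaches depth $n$ with probability $4^{-n}$, and then spends
$(7/4)3^nC$ flips there on average. At this endpoint its running time has mean
exactly $7C$ but infinite variance.

\section{Multivariate Bernoulli factory}
\label{SEC:multi}

Several coins can be merged into one before the algorithm starts.

\begin{proof}[Proof of Theorem~\ref{THM:multi}]
Choose an index $i$ with probability $C_i/C$ and flip the $p_i$-coin. This uses
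one flip and gives heads with probability $p=r/C$. Choosing a fresh index each
time therefore gives a $p$-coin with $Cp=r\le M$, and Theorem~\ref{THM:main}
applies to it.
\end{proof}

\end{document}
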